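\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cw}{cw}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Non-monotonicity of closed convexity in sparse neural codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A neural code is closed convex if it records the regions cut out by a family of closed convex sets. Gambacini, Jeffs, Macdonald, and Shiu showed that adding one non-maximal codeword can destroy this property. Their example has codewords of size five. Liu lowered the size to four and asked whether three is possible. We show that it is, even for a code that is also open convex. The size three is optimal. We then determine how far monotonicity fails for each bound on the size of codewords. Given $m$ pairwise incomparable non-maximal codewords, consider the subsets of them whose addition to a code makes it closed convex. For codewords of size at most three, the families that arise are exactly those that are increasing or decreasing in each of the $m$ coordinates separately. For codewords of size at most four, every family arises.
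\end{abstract}

\section{Introduction}
A place cell is a neuron whose activity signals that an animal is in a certain region of its environment~\cite{OD}. These regions are roughly convex. The sets of place cells that are active at the same time make up a neural code, and so one is led to ask which codes can be realized by convex sets~\cite{CIVY}. The answer depends on whether the sets are open or closed~\cite{CGIK,LSW}.

Cruz, Giusti, Itskov, and Kronholm proved that open convexity is \emph{monotone}: it survives the addition of non-maximal codewords~\cite{CGIK}. Gambacini, Jeffs, Macdonald, and Shiu proved that closed convexity is not~\cite[Theorem 3.2]{GJMS}. Their code has 8 neurons and codewords of size up to 5, and they asked whether either number can be lowered. Liu recently found an example with 5 neurons, which is the minimum, and codewords of size up to 4~\cite{Liu}. He left open the case of codewords of size at most 3. Neither of these examples is open convex.

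Here we settle the remaining case. We give a code with codewords of size at most 3 that is both open convex and closed convex, and that stops being closed convex when one codeword of size 2 is added (Theorem~\ref{thm:three}). No such example has codewords of size at most 2.

A single example leaves open the possibility that some weaker form of monotonicity holds. Our second result (Theorem~\ref{thm:patterns}) determines, for every bound on the size of codewords, all the ways in which closed convexity can vary as pairwise incomparable non-maximal codewords are added. For size 3, exactly one restriction remains: each added codeword acts in only one direction, either toward closed convexity or away from it. For size 4, there is no restriction. For instance, closed convexity can depend only on whether the number of added codewords is even.

As in~\cite{GJMS,Liu}, our obstruction comes from a sunflower with three petals and a line that meets all of them. The earlier proofs take place in a single plane, and the added codeword is a face of the codeword at the center of the sunflower. We instead follow the affine hull of the center and show that it is forced to contain one receptive field after another. This lets the added codeword act far from the center.

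Section~\ref{sec:background} collects the definitions and the known results that we use. The theorems are proved in Section~\ref{sec:results}, and Section~\ref{sec:discussion} lists what remains open.

\section{Background}\label{sec:background}
We review codes (Section~\ref{sec:codes}), two facts about convex sets (Section~\ref{sec:sunflowers}), and a standard way to combine realizations (Section~\ref{sec:joins}).

\subsection{Neural codes and convexity}\label{sec:codes}
A \emph{code} $\C$ is a family of subsets, called \emph{codewords}, of a finite set of \emph{neurons}. All our codes contain $\emptyset$. We write $ijk$ for $\{i,j,k\}$ and $[m]$ for $\{1,\dots,m\}$. A code is \emph{$k$-sparse} if its codewords have size at most $k$. The \emph{simplicial complex} $\Delta(\C)$ consists of all subsets of codewords of $\C$.

\begin{defn}
Assign to each neuron $i$ a possibly empty set $U_i\subset\R^d$, its \emph{field}. The codeword at $x\in\R^d$ is $\cw(x)=\{i\mid x\in U_i\}$, and the fields \emph{realize} the code $\{\cw(x)\mid x\in\R^d\}$. A code is \emph{open convex} (\emph{closed convex}) if it is realized by open (closed) convex sets in some $\R^d$.
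\end{defn}

We always take the fields of a closed convex realization to be compact, as we may after intersecting them with a large ball. In such a realization,
\begin{equation}\label{eq:near}
\cw(y)\subset \cw(x)\quad\text{for all $y$ sufficiently close to $x$.}
\end{equation}

\begin{prop}[{\cite[Theorems 1.2 and 1.3]{CGIK}}]\label{prop:cruz}
A code that contains all intersections of its maximal codewords is closed convex. If $\C$ is open convex and $\C\subset\C'\subset\Delta(\C)$, then $\C'$ is open convex.
\end{prop}

\subsection{Sunflowers and local convexity}\label{sec:sunflowers}
Sets form a \emph{sunflower} if their pairwise intersections all equal one nonempty set. The sets are the \emph{petals}, and their intersection is the \emph{center}.

\begin{lem}[{\cite[Lemma 3.2]{LSW}}]\label{lem:lsw}
If three open convex sets in $\R^d$ form a sunflower, then a line that meets all three petals meets the center.
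\end{lem}

\begin{thm}[Tietze--Nakajima; see \cite{Tietze}]\label{thm:tietze}
Let $Y\subset\R^d$ be closed and connected. If every point of $Y$ has a neighborhood whose intersection with $Y$ is convex, then $Y$ is convex.
\end{thm}

\subsection{Joins}\label{sec:joins}
Take closed convex realizations of codes $\D_1,\dots,\D_n$ in spaces of dimensions $d_1,\dots,d_n$. The codes may share neurons. Place the spaces as affinely independent flats in a space of dimension $d_1+\dots+d_n+n-1$. The \emph{join} assigns to each neuron the convex hull of its fields in the $n$ realizations. Note that any affine maps from the flats to $\R^2$ have a common affine extension.

\begin{lem}\label{lem:join}
The codewords of the join are the sets $\bigcap_{i\in I}\rho_i$, where $\emptyset\ne I\subset[n]$ and $\rho_i\in\D_i$.
\end{lem}
\begin{proof}
A point in the convex hull of the flats is, in a unique way, a convex combination $\sum_{i\in I}\lambda_iy_i$ with $\lambda_i>0$ and $y_i$ in the $i$th flat. It lies in the field of a neuron exactly when every $y_i$ does. All other points have codeword $\emptyset$.
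\end{proof}

\section{Results}\label{sec:results}
We first give the 3-sparse example (Section~\ref{sec:three}). We then state the classification and prove the restrictions in it (Section~\ref{sec:patterns}). The matching constructions occupy Sections~\ref{sec:tails} and~\ref{sec:construction}. The following planar sets are used throughout:
\[
X=\{x\in\R^2_{\ge0}\mid 8\le 2x_1+x_2\le10\},\quad
X'=\{x\in\R^2_{\ge0}\mid 8\le x_1+2x_2\le10\},\quad Q=X\cap X'.
\]
The set $X$ meets the first axis in $[4,5]$ and the second in $[8,10]$, and $X'$ is its mirror image. The parallelogram $Q$ has vertices $(\frac83,\frac83)$, $(4,2)$, $(\frac{10}3,\frac{10}3)$, and $(2,4)$.

\subsection{Closed convexity is non-monotone for 3-sparse codes}\label{sec:three}

\begin{question}[{\cite[Open Problem 6.2]{Liu}}]
Can a 3-sparse closed convex code lose closed convexity when a non-maximal codeword is added?
\end{question}

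The answer is yes. Maximal codewords are shown in boldface.

\begin{thm}[3-sparse non-monotonicity]\label{thm:three}
Let $\C$ be the following code on the neurons $1,\dots,9,a,b,c,d$:
\begin{align*}
\C=\{\,&\mathbf{459},\mathbf{489},\mathbf{149},\mathbf{14a},\mathbf{34a},\ 49,14,4a,34,\\
&\mathbf{359},\mathbf{35b},\mathbf{15b},\ 59,35,5b,15,\\
&\mathbf{689},\mathbf{169},\mathbf{16c},\mathbf{26c},\mathbf{267},\mathbf{67d},\mathbf{37d},\ 69,16,6c,26,67,7d,37,\\
&\mathbf{123},\ 19,39,89,\ 1,2,3,9,\ \emptyset\,\}.
\end{align*}
Then $\C$ is closed convex in $\R^4$ and open convex in $\R^3$. The code $\C\cup\{48\}$ is open convex, but it is not closed convex in any dimension.
\end{thm}

The proof uses three lemmas, each about a closed convex realization of an arbitrary code.

\begin{defn}
A neuron $r$ is a \emph{rod} if $\{r\}$ is not a codeword. The graph $G_r$ has as vertices the other neurons that share a codeword with $r$; two of them are adjacent if some codeword contains both of them and $r$. Let $\rho,\tau$ be codewords containing $r$. A neuron $a$ \emph{separates $\rho$ from $\tau$ along $r$} if $\rho\setminus\{r,a\}$ and $\tau\setminus\{r,a\}$ are nonempty and lie in different components of $G_r-a$.
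\end{defn}

Part (a) of the first lemma is a form of the order-forcing argument of~\cite{JLY}.

\begin{lem}\label{lem:rod}
Let $r$ be a rod.
\begin{itemize}
\item[(a)] If $a$ separates $\cw(x)$ from $\cw(y)$ along $r$, then the open segment $(x,y)$ contains a point with codeword $ra$.
\item[(b)] If $ra$ is a codeword, then the set of points with this codeword is relatively open in $U_r$, and its affine hull is $\aff U_r$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Take the union of the fields of the neurons in the component of $G_r-a$ containing $\cw(x)\setminus\{r,a\}$, and the union of the fields of the other vertices of $G_r-a$. These meet $[x,y]\subset U_r$ in disjoint closed sets, containing $x$ and $y$ respectively. Some point of the segment lies in neither. Its codeword is $ra$, because $r$ is a rod.

(b) Openness follows from~\eqref{eq:near}. A nonempty relatively open subset of a convex set has the same affine hull as that set.
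\end{proof}

The next lemma uses a crossing of two segments, as do the proofs in~\cite{GJMS,Liu}.

\begin{lem}\label{lem:cross}
Let $r,r'$ be rods, let $x\in U_r\cap U_{r'}$, and let $y,y'$ have codewords $rb$ and $r'a$. Suppose that $a$ separates $\cw(x)$ from $rb$ along $r$, and that $b$ separates $\cw(x)$ from $r'a$ along $r'$. Then there is a point $y_0\in(x,y)$ with codeword $ra$ such that $[y_0,y']$ meets $U_a\cap U_b$. Moreover, $x\in\aff(U_a\cap U_b)$.
\end{lem}
\begin{proof}
Take $x$ as the origin. Lemma~\ref{lem:rod}(a) gives $\lambda,\mu\in(0,1)$ such that $y_0=\lambda y$ has codeword $ra$ and $\mu y'$ has codeword $r'b$. The point
\[
z=\frac{\lambda(1-\mu)\,y+\mu(1-\lambda)\,y'}{1-\lambda\mu}
\]
lies on $[\lambda y,y']\subset U_a$ and on $[y,\mu y']\subset U_b$. By Lemma~\ref{lem:rod}(b), the four endpoints keep their codewords when multiplied by any $\theta<1$ close enough to 1. So $\theta z\in U_a\cap U_b$ as well, and $0\in\aff\{z,\theta z\}$.
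\end{proof}

\begin{lem}\label{lem:spread}
Suppose that $123$ is a codeword and that no other codeword contains two of $1,2,3$. Let $Z=U_1\cap U_2\cap U_3$ and $A=\aff Z$. Let $r\notin\{1,2,3\}$ be a rod, and suppose that $1$ separates $\cw(x)$ from the codeword $r3$ along $r$.
\begin{itemize}
\item[(a)] If $x\in A$, then $U_r\subset A$.
\item[(b)] If $2$ separates $r1$ from $r3$ along $r$, then $x\notin A$.
\end{itemize}
\end{lem}
\begin{proof}
Choose the origin in the relative interior of $Z$, so that $A$ is a linear subspace.

(a) Let $y$ have codeword $r3$. Some point $y_1=\lambda y+(1-\lambda)x$ with $0<\lambda<1$ has codeword $r1$. For small $\varepsilon>0$, the point $\varepsilon\lambda y$ is the midpoint of $2\varepsilon y_1\in U_1$ and $-2\varepsilon(1-\lambda)x\in Z$, so it lies in $U_1$. It also lies in $U_3$. Hence it lies in $Z$, and $y\in A$. Now apply Lemma~\ref{lem:rod}(b).

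(b) Suppose that $x\in A$. By (a) and Lemma~\ref{lem:rod}(a), some line $\ell\subset A$ carries points $y_1,y_2,y_3$, in this order, with codewords $r1,r2,r3$. This line misses $Z$: otherwise $y_2$ would lie between a point of $Z$ and one of $y_1,y_3$, and hence in $U_1$ or $U_3$.

Let $\Pi\subset A$ be the plane through $\ell$ and the origin. The compact convex set $Z\cap\Pi$ contains a disk and lies strictly on one side of $\ell$. Take a parallel line $\ell'\subset\Pi$ strictly between them. The interiors in $\Pi$ of $U_1\cap\Pi$, $U_2\cap\Pi$, and $U_3\cap\Pi$ form a sunflower. Each meets $\ell'$, because $U_i$ contains the disk and $y_i$. But $\ell'$ misses $Z$, which contradicts Lemma~\ref{lem:lsw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
\emph{A closed realization of $\C$.} In the plane, let
\begin{gather*}
U_1=X,\quad U_2=Q,\quad U_3=X',\quad U_8=\{(2,0)\},\quad U_9=\{x\in\R^2_{\ge0}\mid x_1+x_2\le\tfrac92\},\\
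U_4=[0,10]\times\{0\},\quad U_a=[5,8]\times\{0\},\quad U_5=\{0\}\times[0,10],\quad U_b=\{0\}\times[5,8].
\end{gather*}
The codewords on $U_4\cup U_5$ are those in the first two rows of $\C$, and the remaining ones are $123,19,39,1,3,9,\emptyset$. On a line, let
\begin{gather*}
U_6=[0,5],\quad U_7=[4,7],\quad U_8=\{0\},\quad U_9=[0,1],\\
U_1=[1,2],\quad U_c=[2,3],\quad U_2=[3,4],\quad U_d=[5,6],\quad U_3=[6,7].
\end{gather*}
This gives the third row and $\emptyset$. The only new sets obtained by intersecting a codeword of the plane with one of the line are $89$ and $2$. By Lemma~\ref{lem:join}, the join realizes $\C$ in $\R^4$.

\smallskip
\emph{The code $\C\cup\{48\}$ is not closed convex.} Suppose that it has a closed convex realization, and let $A=\aff(U_1\cap U_3)$. The neurons $4$, $5$, and $8$ are rods. The graph $G_4$ is the path $5,9,1,a,3$ together with the edge $89$, and $G_5$ is the path $4,9,3,b,1$. So $1$ separates $459$ from $34$ along $4$, and $3$ separates $459$ from $15$ along $5$. By Lemma~\ref{lem:cross}, a point with codeword $459$ lies in $A$. Lemma~\ref{lem:spread}(a) gives $U_4\subset A$. Since $48$ is a codeword, Lemma~\ref{lem:rod}(b) gives $U_8\subset\aff U_4\subset A$. In particular, a point $x$ with codeword $689$ lies in $A$.

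Next, $U_6\cup U_7$ is convex. Indeed, the codewords containing $67$ are $67$, $267$, and $67d$. By~\eqref{eq:near}, we have $U_7\subset U_6$ near a point with one of the first two, and $U_6\subset U_7$ near a point with the third. So the union agrees with $U_6$ or $U_7$ near each of its points, and Theorem~\ref{thm:tietze} applies.

Replace $6$ and $7$ by neurons $r$ and $g$ with fields $U_6\cup U_7$ and $U_6\cap U_7$. In the resulting code, $r$ is a rod and $G_r$ is the path $8,9,1,c,2,g,d,3$. Lemma~\ref{lem:spread}(b) gives $x\notin A$, a contradiction.

\smallskip
\emph{An open realization of $\C$.} In $\R^3$, let
\begin{gather*}
U_1=\{|x_2|,|x_3|<1\},\quad U_2=\{|x_1|,|x_2|<1\},\quad U_3=\{|x_1|,|x_3|<1\},\\
U_9=\{x_1>0,\ x_2>0,\ x_1+x_2>2\}.
\end{gather*}
These give the fourth row, except for $89$. Fix a small $\varepsilon>0$, and let $U_4,U_5,U_8$ be the open $\varepsilon$-neighborhoods of the segments
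\[
[(6,6,0),(0,-6,0)],\qquad [(6,6,0),(-6,0,0)],\qquad [(5,4,0),(20,1,-2)].
\]
Define affine coordinates by $x=(0,-1,2)+\xi(10,1,-2)+\eta(0,-1,-\frac14)+\zeta(1,0,0)$, and put
\begin{gather*}
U_6=\{0<\xi<2,\ 0<\eta,\zeta<\varepsilon\},\qquad U_7=\{0<\eta<8,\ 0<\xi,\zeta<\varepsilon\},\\
U_a=U_4\cap\{-5<x_2<-\tfrac12\},\qquad U_b=U_5\cap\{-5<x_1<-\tfrac12\},\\
U_c=U_6\cap\{\tfrac12<x_1<7\},\qquad U_d=U_7\cap\{-7<x_2<-1\}.
\end{gather*}
Thus $U_6$ and $U_7$ are thin tubes from $(0,-1,2)$ to $(20,1,-2)$ and to $(0,-9,0)$. Among the five tubes, only the pairs $45,48,68,67$ meet, each near a single point. Following $U_4$ and $U_5$ gives the first two rows. The tube $U_8$ lies in $U_9$ and misses the petals, so it carries $489$, $89$, and $689$.

Since $x_2+1=\xi-\eta$, the set $U_2$ is given by $\xi>\eta$ near $(0,-1,2)$. So the codeword on $U_6\cap U_7$ is $267$, $67$, or $67d$ according as $\xi>\eta$, $\xi=\eta$, or $\xi<\eta$. On $U_6\setminus U_7$ we have $\xi>\eta$, and the codewords are $26,26c,6c,16c,16,169,69,689$. On $U_7\setminus U_6$ we have $\xi<\eta$, and they are $7d,37d,37$. Hence these sets realize $\C$. By Proposition~\ref{prop:cruz}, $\C\cup\{48\}$ is open convex too.
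\end{proof}

\begin{remark}
The neurons $6$ and $7$ may bend in an open realization but not in a closed one. This is an instance of the rigidity studied in~\cite{CJLRS}. Jeffs also combined rigidity with sunflowers, in order to prescribe embedding dimensions~\cite{Jeffs}.
\end{remark}

\subsection{Patterns of closed convexity}\label{sec:patterns}
We now add several codewords.

\begin{defn}\label{def:pattern}
Let $\C$ be a code, and let $\sigma_1,\dots,\sigma_m\in\Delta(\C)\setminus\C$ be pairwise incomparable under inclusion. For $S\subset[m]$, put $\C_S=\C\cup\{\sigma_t\mid t\in S\}$. If $\C$ is $k$-sparse, we call
\[
\{S\subset[m]\mid \C_S\text{ is closed convex}\}
\]
a \emph{$k$-sparse pattern}.
\end{defn}

A family $\F\subset2^{[m]}$ is \emph{increasing in $t$} if $S\in\F$ implies $S\cup\{t\}\in\F$, and \emph{decreasing in $t$} if $S\in\F$ implies $S\setminus\{t\}\in\F$. It is \emph{unate} if it is increasing or decreasing in each $t$, with the direction allowed to depend on $t$. Monotonicity would make every pattern increasing in every $t$. In this language, the theorems of~\cite{GJMS,Liu} realize the pattern $\{\emptyset\}$ with $m=1$.

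\begin{thm}[Classification of patterns]\label{thm:patterns}
Let $m\ge1$ and $\F\subset2^{[m]}$.
\begin{itemize}
\item[(a)] $\F$ is a 2-sparse pattern if and only if it is empty or equals $\{S\mid S\supset S_0\}$ for some $S_0\subset[m]$.
\item[(b)] $\F$ is a 3-sparse pattern if and only if it is unate.
\item[(c)] $\F$ is always a 4-sparse pattern.
\end{itemize}
\end{thm}

Part (a) is essentially known~\cite{JOSWY}. It shows that the size 3 in Theorem~\ref{thm:three} is optimal.

\begin{proof}[Proof of Theorem~\ref{thm:patterns}(a)]
A 2-sparse code is closed convex exactly when it contains $\{i\}$ for each neuron $i$ that lies in two codewords of size 2. This is necessary because $U_i$ is connected, and sufficient by Proposition~\ref{prop:cruz}. So every pattern has the stated form. Conversely, take $\sigma_t=\{i_t\}$, with codewords $i_tj_t$ for all $t$ and $i_tk_t$ for $t\in S_0$. For the empty family, also include codewords $ij$ and $ik$ on three new neurons.
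\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:patterns}(b)]
Let $\C$ be 3-sparse, fix $t$, and let $S\subset[m]\setminus\{t\}$. Since $\sigma_t$ is a non-maximal face, it has size 1 or 2. One of three cases holds, and by incomparability the case does not depend on $S$.

\emph{Case 1: $\sigma_t=ij$ lies in two or more codewords of size 3.} In a closed convex realization of $\C_S$, the convex set $U_i\cap U_j$ would be a disjoint union of finitely many, and at least two, nonempty closed sets. So $\C_S$ is not closed convex, and the pattern is increasing in $t$.

\emph{Case 2: every proper subset of $\sigma_t$ is in $\C_S$.} Join a closed convex realization of $\C_S$ with a point whose codeword is $\sigma_t$. By Lemma~\ref{lem:join}, this realizes $\C_{S\cup\{t\}}$. Again the pattern is increasing in $t$.

\emph{Case 3: $\sigma_t=ij$ lies in exactly one codeword $ijk$, and $\{i\}\notin\C_S$.} Take a closed convex realization of $\C_{S\cup\{t\}}$, and let $O$ be the set of points with codeword $ij$. By Lemma~\ref{lem:rod}(b), $U_i\setminus O$ is closed. It is also convex. Otherwise a segment with ends in $U_i\setminus O$ contains a maximal open subinterval of points of $O$. The ends of this subinterval lie in $(U_i\cap U_j)\setminus O\subset U_k$, so the subinterval lies in $U_k$, which is impossible. The same argument applies to $j$ if $\{j\}\notin\C_S$. Remove $O$ from $U_i$, and also from $U_j$ if $\{j\}\notin\C_S$. The result realizes $\C_S$, so the pattern is decreasing in $t$.
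\end{proof}

\subsection{Attaching tails}\label{sec:tails}
To construct patterns, we treat containment in the affine hull $A$ of the center as a truth value. Certain neurons, called ports, will carry these values. We give each port a tail that passes through the petals $1$ and $3$, so that Lemma~\ref{lem:spread}(a) applies to it. The next lemma says when the tails can be realized. It uses the following pointed cones in $\R^2$, any two of which meet only at $0$:
\[
\Lambda_1=\{u_1\ge2|u_2|\},\qquad \Lambda_2=\{2u_1\le3u_2,\ 2u_2\le3u_1\},\qquad \Lambda_3=\{u_2\ge2|u_1|\}.
\]

Let $\D$ be a code with $1,2,3,123\in\D$. Suppose that some neurons are designated as \emph{ports}. Each port $r$ has a \emph{cover} $\gamma(r)$, which is a neuron that is not a port, and a set of neurons $N_r\supset\{r,\gamma(r)\}$. The other members of $N_r$ are the \emph{companions} of $r$. Form $\D^+$ by adding, for each port $r$, two new neurons $\alpha=\alpha_r$ and $\beta=\beta_r$ and the codewords
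\begin{equation}\label{eq:tail}
r\gamma,\quad r\gamma\alpha,\quad r\alpha,\quad r\alpha1,\quad r1,\quad r1\beta,\quad r\beta,\quad r\beta3,\quad r3\qquad(\gamma=\gamma(r)).
\end{equation}

\begin{lem}\label{lem:tails}
Suppose that $\D$ has a closed convex realization $\{B_i\}$ in $\R^d$ in which all ports have nonempty fields, and that the following hold.
\begin{itemize}
\item[(i)] $N_r\cap N_{r'}\subset\{\gamma(r)\}\cap\{\gamma(r')\}$ for distinct ports $r,r'$.
\item[(ii)] For every port $r$ and every $\rho\in\D$, both $\rho\cap N_r$ and $(\rho\cap N_r)\cup\{\gamma(r)\}$ are in $\D$.
\item[(iii)] $B_1\cup B_2\cup B_3$ misses the field of each companion. For each cover $\gamma$, it also misses the convex hull of $B_\gamma$ and all $B_r$ with $\gamma(r)=\gamma$.
\item[(iv)] There is an affine map $\pi\colon\R^d\to\R^2$ with $\pi(B_i)\subset\Lambda_i$ for $i=1,2,3$ and $B_2\cap\pi^{-1}(0)=B_1\cap B_3$, which sends the field of each port either to $0$ or into the interior of $\Lambda_1$.
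\end{itemize}
Then $\D^+$ is closed convex.
\end{lem}

\begin{proof}
Add one coordinate for each port $r$, with unit vector $e_r$, and let $h$ be the sum of the new coordinates. Extend $\pi$ affinely by $\pi(e_r)=0$ if $\pi(B_r)=\{0\}$, and $\pi(e_r)=(0,1)$ otherwise. Put
\[
U_r=\conv(B_r\cup\{e_r\}),\qquad U_r[a,b]=U_r\cap\{a\le h\le b\}.
\]

\emph{The petals.} Choose $\theta\in(0,1)$ with $\pi(U_r[\theta,1])\subset\Lambda_3$ for all ports $r$. Let $U_3$ be the convex hull of $B_3$ and all $U_r[\theta,1]$. By (iii) and compactness, there is $\eta\in(0,\theta/2)$ such that every $U_r[0,2\eta]$ misses $U_3$ and is mapped into $\Lambda_1$. Let $U_1$ be the convex hull of $B_1$ and all $U_r[\eta,2\eta]$. Put
\[
Z=U_1\cap U_3,\qquad U_2=\conv(B_2\cup Z).
\]
Then $\pi(Z)=\{0\}$, and for $i=1,2,3$ we have $\pi(U_i)\subset\Lambda_i$ and $U_i\cap\{h=0\}=B_i$. As $\Lambda_2$ is pointed, (iv) gives $U_2\cap\pi^{-1}(0)=Z$. So $U_1,U_2,U_3$ form a sunflower with center $Z$.

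We claim that $U_2$ misses every $U_r$. If $\pi(B_r)=\{0\}$, then $U_2\cap U_r=Z\cap U_r\subset U_3\cap U_r[0,2\eta]=\emptyset$. Otherwise $\pi$ does not vanish on $U_r[\eta,2\eta]$. Since $\Lambda_1$ is pointed, the $r$th new coordinate then vanishes on $U_1\cap\pi^{-1}(0)$. It therefore vanishes on $Z$ and on $U_2$, and $U_2\cap U_r=B_2\cap B_r=\emptyset$.

\emph{The other fields.} Let $0<\delta<\eta$. For a companion $i$ of $r$, let $U_i=\conv(B_i\cup\{e_r\})\cap\{h\le\delta/2\}$. For a cover $\gamma$, let $U_\gamma$ be the convex hull of all the sets
\[
\conv(B_\gamma\cup\{e_r\})\cap\{h\le\delta\}\quad\text{and}\quad U_r[\delta/2,\delta],\qquad\text{where }\gamma(r)=\gamma.
\]
By (i), these definitions do not conflict. By (iii) and compactness, we may choose $\delta$ so small that these fields and all $U_r[0,\delta]$ miss the petals. Let $U_{\alpha_r}=U_r[\delta,\eta]$ and $U_{\beta_r}=U_r[2\eta,\theta]$. Every remaining neuron keeps its field $B_i$.

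\emph{The codewords.} On $\{h=0\}$ we see exactly $\D$. Let $h(y)>0$. If $y$ lies in the field of no port, cover, or companion, its codeword is one of $\emptyset,1,2,3,123$. Otherwise there are two cases.

If $h(y)>\delta$, then $y$ lies in exactly one $U_r$. There $U_1$ is confined to $h\le2\eta$ and $U_3$ to $h>2\eta$. So $\cw(y)$ is one of the last seven codewords of~\eqref{eq:tail}. All seven occur on any segment from $B_r$ to $e_r$.

If $h(y)\le\delta$, then $y$ lies in no petal. If two new coordinates of $y$ are nonzero, $\cw(y)$ consists of one cover, and it is in $\D$ by (ii) with $\rho=\emptyset$. Otherwise $y=(1-h)x+he_r$ with $x\in\R^d$, and $\cw(y)\subset N_r\cup\{\alpha_r\}$. For $h>\delta/2$, the codeword is $\gamma$, $r\gamma$, or $r\gamma\alpha$, and the last two occur. For $h\le\delta/2$, it is $\cw(x)\cap N_r$, possibly with $\gamma(r)$ added, and it is in $\D$ by (ii).
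\end{proof}

\subsection{Constructing all patterns}\label{sec:construction}
We build $\D$ as a join of small realizations, called \emph{modules}. Different modules share only the petals $1,2,3$, ports, and covers. Each port will be declared \emph{marked} or \emph{unmarked}. Each module comes with an affine map $\pi$ that satisfies condition (iv) of Lemma~\ref{lem:tails} and vanishes on exactly the marked ports. Unless we say otherwise, ports have no companions.

We use three conventions.
\begin{itemize}
\item A \emph{frame} lies in the plane. It has two rods $p,p'$ with fields $[0,12]\times\{0\}$ and $\{0\}\times[0,12]$, two neurons $w,w'$ with fields $X,X'$, and a \emph{corner neuron} with field $E=\{x\in\R^2_{\ge0}\mid x_1+x_2\le1\}$. The codeword at the origin is the \emph{corner codeword}.
\item To \emph{attach} a port $r$ at a point $z$ of $p$ or $p'$ is to put $B_r=\{z\}$ and to let $B_{\gamma(r)}$ be the part of that rod within distance $1/2$ of $z$.
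\item Once the listed fields of a module are placed, each maximal subinterval of $B_p$ or $B_{p'}$ that lies in no other field receives a new neuron, whose field is the closure of the subinterval. This makes $p$ and $p'$ rods.
\end{itemize}

\paragraph{Source for a marked port $r$.} Take a frame with $w=1$ and $w'=3$, let $B_2=Q$, and attach $r$ at $(11,0)$. Let $\pi=0$.

\paragraph{Sink for an unmarked port $r$.} On a line, take a rod $p$ with field $[0,21]$ and attach $r$ at $0$. Let $B_1=[2,3]$, $B_2=[10,11]$, $B_3=[20,21]$, and $\pi(x)=(10,x)$.

\paragraph{Gate with inputs $r,r'$ and output $o$.} The inputs are ports with different covers. Take a frame with $B_p$ lengthened to $[0,201]\times\{0\}$. Attach $r$ at $(11,0)$ and $r'$ at $(0,11)$. Let $B_1=[13,14]\times\{0\}$ and $B_3=[200,201]\times\{0\}$. The output is a new port with field $Q$ and cover $w$. It is marked exactly when both inputs are. The map $\pi(x)$ is given by the table:
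\[
\begin{array}{c|cc}
 & r'\text{ marked} & r'\text{ unmarked}\\ \hline
r\text{ marked} & (0,0) & (x_2,\,0)\\
r\text{ unmarked} & (100(1-x_2/11),\,x_1) & (100,\,x_1)
\end{array}
\]

Next come three \emph{switches}. Each has an \emph{off} version and an \emph{on} version, and the code of the second is that of the first with one non-maximal codeword $\sigma$ added. A switch has an output port $r^+$, an output port $r^-$, or both. The port $r^+$ is marked exactly when the switch is on, and $r^-$ exactly when it is off. The ports called $s$, $s'$, and $j$ are always marked.

\paragraph{Switch of type I.} The ports are $s,j,r^+$, all with cover $k$, and $j$ has one companion $i$. Let $B_k=[-3,3]\times[0,1]$ and $B_s=\{(-2,0)\}$, and put $Y=\{0\le x_2\le2-|x_1|\}$.
\begin{itemize}
\item[] \emph{Off:} $B_j=[-2,0]\times\{0\}$, $B_i=\{0\}\times[0,1]$, $B_{r^+}=\{(0,1)\}$, and $\pi(x)=(x_2,0)$.
\item[] \emph{On:} $B_j=Y\cap\{x_1\le1\}$, $B_i=Y\cap\{x_1\ge-1\}$, $B_{r^+}=\{(2,0)\}$, and $\pi=0$.
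\end{itemize}
The codewords are $sjk,jk,ijk,ik,ikr^+,k,\emptyset$, together with $\sigma=ij$ in the on version.

\paragraph{Switch of type II.} The off version is a gate with inputs $s,s'$, which have new covers, and with output $r^-$. For the on version, make the field of $r^-$ in this gate empty, and join with a point that has codeword $ww'r^-$. Let $\pi$ be $0$ on the plane and $(1,0)$ at that point. The only change in the code is the new codeword $\sigma=ww'$.

\paragraph{Switch of type III.} The ports are $s,j,r^+,r^-$, all with cover $k$, and $j$ has companions $w,w'$. In $\R^3$, place the rods $p,p'$ of a frame and the triangle $E$ in the plane $x_3=0$. With $n=(3,3,2)$, let
\begin{gather*}
B_w=X\times[0,1],\qquad B_{w'}=X'\times[0,1],\qquad B_v=\{x\in\R^2_{\ge0}\mid 2\le x_1+x_2\le3\}\times\{0\},\\
B_s=\conv(E\cup\{n\}),\qquad B_j=\conv\big((Q\times[0,\tfrac12])\cup\{n\}\big).
\end{gather*}
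\begin{itemize}
\item[] \emph{Off:} $B_k=\conv(E\cup(Q\times[0,2]))$ and $B_{r^-}=B_v\cap B_k$. Join with a point that has codeword $ww'kr^+$.
\item[] \emph{On:} $B_k=\conv(E\cup(Q\times[\frac12,2]))$ and $B_{r^+}=\{(4,2,1)\}$. Join with a point that has codeword $vkr^-$.
\end{itemize}
In both versions, $\pi$ is $0$ on $\R^3$ and $(1,0)$ at the added point.

Both $B_s$ and $B_k$ meet the rods exactly where $E$ does. So the codewords on the rods are the same in the two versions, they have size at most 4, and the corner codeword is $pp'sk$. The set $B_s$ lies in $B_k$ and misses $B_w$, $B_{w'}$, and $B_v$. The set $B_v$ misses $B_w$, $B_{w'}$, and $B_j$, and in the on version it misses $B_k$ within $\R^3$. Finally, $B_j\subset Q\times[0,2]$, and $B_w\cap B_{w'}\subset B_j\cup B_k$. It follows that the codewords away from the rods are
\[
ww'jk,\ ww'kr^+,\ ww'k,\ vkr^-,\ sjk,\ jk,\ sk,\ wk,\ w'k,\ w,\ w',\ v,\ k,\ \emptyset,
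\]
together with $\sigma=ww'j$ in the on version. (For example, $wk$ occurs at $0.9\cdot(4,2,1)$ in both.)

\medskip
The switch of type III is 4-sparse, and all the other modules are 3-sparse.

\begin{proof}[Proof of Theorem~\ref{thm:patterns}(c) and of the ``if'' part of (b)]
\emph{The code.} Take one switch for each $t\in[m]$, with extra codeword $\sigma_t$. For (c), use type III throughout. For (b), fix a direction for each $t$, and use type I for the decreasing $t$ and type II for the increasing $t$. Give each port $s$ or $s'$ a source.

For $T\subset[m]$ with $T\notin\F$, let $L_T$ consist of those ports $r_t^+$ with $t\in T$, and those ports $r_t^-$ with $t\notin T$, that exist. List them as $\ell_1,\dots,\ell_q$. Take a new marked port $o_0$ with a new cover and a source. Add gates with inputs $o_{a-1},\ell_a$ and output $o_a$, for $1\le a\le q$, and a sink for $o_q$.

Finally, add some one-point modules. One has codeword $\{2\}$, with $\pi=(1,1)$. For each port $r$ other than the ports $j$, one has codeword $\{\gamma(r)\}$ and one has codeword $\{r,\gamma(r)\}$; on these, $\pi$ is $0$ if $r$ is marked and $(1,0)$ otherwise.

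For $S\subset[m]$, turn on exactly the switches with $t\in S$. This determines which ports are marked. Let $\D_S$ be the code of the join of all the modules. (This code is defined even if the port of a sink is marked; only the map $\pi$ is then unavailable.) The sets $\sigma_t$ are disjoint, and each contains a neuron that appears in no other module. Each meets a codeword of another module in $\emptyset$ or, for type II, in $\{w\}$, which is a codeword of the off version. So Lemma~\ref{lem:join} gives $\D_S=\D_\emptyset\cup\{\sigma_t\mid t\in S\}$.

Put $\C=\D_\emptyset^+$. Then $\sigma_t\in\Delta(\C)\setminus\C$ and $\C_S=\D_S^+$. The code $\C$ is 3-sparse in case (b) and 4-sparse in case (c).

The port of the sink for $T$ is marked exactly when all of $L_T$ is marked. If $S\notin\F$, this happens for $T=S$. Conversely, suppose that it happens for some $T\notin\F$. In case (c), $S=T$. In case (b), $T$ is obtained from $S$ by deleting decreasing elements and adding increasing ones. In both cases $S\notin\F$. It therefore suffices to show that $\C_S$ is closed convex if and only if no sink has a marked port.

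\smallskip
\emph{If no sink has a marked port, then $\C_S$ is closed convex.} We check the hypotheses of Lemma~\ref{lem:tails} for the join. The codewords $1,3,123$ occur in a source, and $2$ was added. Condition (i) holds by construction. For the ports $j$, condition (ii) follows from the lists of codewords for types I and III. Every other port appears only together with its cover, so (ii) follows from the one-point modules.

In each module that contains a petal, there are no companions, ports lie inside their covers, and covers miss the petals. This gives (iii), because convex hulls taken across independent flats meet only if their parts meet in one of the flats. The maps $\pi$ have a common affine extension. It satisfies (iv), because the $\Lambda_i$ are convex and pointed and each port has the same marking in all modules.

\smallskip
\emph{If $\C_S$ is closed convex, then no sink has a marked port.} Let $\{U_i\}$ be any closed convex realization of $\C_S$, and let $A=\aff(U_1\cap U_3)$. Only the codeword $123$ contains two petals. The codewords containing a rod $p$ or $p'$ are those of its module, so separation along it can be read from the order of the intervals there. Lemma~\ref{lem:spread}(b), applied to the rod of a sink, shows that the field of its port is not contained in $A$. We finish by proving that $U_r\subset A$ for every marked port $r$.

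Every port $r$ is a rod of $\C_S$. By~\eqref{eq:tail}, the neuron $1$ separates each codeword of $\D_S$ containing $r$ from $r3$ along $r$. So Lemma~\ref{lem:spread}(a) gives:
\begin{equation}\label{eq:relay}
\text{if $x\in A$ and $r\in\cw(x)\in\D_S$, then $U_r\subset A$.}
\end{equation}

\emph{Sources.} By Lemma~\ref{lem:cross}, a point with the corner codeword lies in $A$. Lemma~\ref{lem:spread}(a) gives $U_p\subset A$, and~\eqref{eq:relay} applies to the attached port. This handles $s$, $s'$, and $o_0$. The codeword $sjk$ then handles $j$.

\emph{Gates.} Suppose that the fields of both inputs $r,r'$ lie in $A$. Applying Lemma~\ref{lem:spread}(a) at a point of $U_p\cap U_r$ gives $U_p\subset A$. So $A$ contains a point $x$ with the corner codeword and a point $y$ with codeword $pw'$. The segment from $x$ to a point of $U_{p'}\cap U_{r'}$ lies in $A$, and by Lemma~\ref{lem:rod}(a) it contains a point $y'$ with codeword $p'w$. By Lemma~\ref{lem:cross}, $\conv\{x,y,y'\}\subset A$ meets $U_w\cap U_{w'}$. The codeword there is $ww'o$, so $U_o\subset A$ by~\eqref{eq:relay}. This also handles a switch of type II that is off.

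\emph{Type I, on.} The neuron $i$ is a rod and $ij$ is a codeword, so $U_i\subset\aff U_j\subset A$ by Lemma~\ref{lem:rod}(b). Apply~\eqref{eq:relay} at a point with codeword $ikr^+$.

\emph{Type III, on.} Since $ww'$ is not a codeword, $U_w\cap U_{w'}$ lies in $U_j$ near a point with codeword $ww'j$. Hence $U_w\cap U_{w'}\subset\aff U_j\subset A$. Apply~\eqref{eq:relay} at a point with codeword $ww'kr^+$.

\emph{Type III, off.} Take as origin a point with codeword $pp'sk$. Near it, $U_p$ and $U_{p'}$ lie in $U_s$ by~\eqref{eq:near}, so both lie in $A$. Lemma~\ref{lem:cross} gives points $y_0,y'$ with codewords $pw,p'w$ and a point $z\in[y_0,y']\cap U_w\cap U_{w'}$. Since $\sigma_t$ is absent, $z\in U_k$, and so $[0,z]\subset U_k$.

The neuron $v$ separates the corner codeword from $pw$ along $p$, and from $p'w$ along $p'$. So $U_v$ contains points $z_1\in(0,y_0)$ and $z_2\in(0,y')$, both in $A$. We can write $z=\mu_1z_1+\mu_2z_2$ with $\mu_1,\mu_2\ge0$ and $\mu_1+\mu_2>1$. Then $z/(\mu_1+\mu_2)$ lies in $U_v\cap U_k\cap A$. Its codeword is $vkr^-$, so $U_{r^-}\subset A$ by~\eqref{eq:relay}.

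Induction along each chain of gates now covers all marked ports.
\end{proof}

\begin{remark}
The size 4 in Theorem~\ref{thm:patterns}(c) is optimal even if the $\sigma_t$ are allowed to be nested. Suppose that the family $\{\emptyset,\{1,2\}\}$ arose from a 3-sparse code. By the join argument of Case 2, neither $\sigma_1$ nor $\sigma_2$ is a singleton. So they are incomparable, and the family would be unate, which it is not.
\end{remark}

\section{Discussion}\label{sec:discussion}
Closed convexity is monotone for codewords of size at most 2. Monotonicity fails at size 3, even among open convex codes, and at size 4 every pattern occurs. Together with Liu's result on the number of neurons~\cite{Liu}, this determines both of the thresholds asked about in~\cite[Remark 3.4]{GJMS}. Theorem~\ref{thm:patterns} also shows that the closed convex codes with a given simplicial complex need not be closed under unions or under intersections.

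Three questions are not answered here. First, we have not tried to minimize the 13 neurons of Theorem~\ref{thm:three}; how many does a 3-sparse example need? Second, the codes in~\cite{GJMS,Liu} are closed convex in the plane, while our realization is in $\R^4$; is there a planar 3-sparse example? Third, which patterns arise from 3-sparse codes when the added codewords may be nested? The cases in Section~\ref{sec:patterns} still restrict such patterns, but adding a singleton can then move a pair from Case 3 to Case 2.

\end{document}
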